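\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title[Universal ground states of small spin]{Spin-1 frustration-free ground states that are universal for measurement-based quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a periodic, nearest neighbor, frustration-free Hamiltonian for spins 1 on the square lattice whose ground state is unique, gapped, and a universal resource for measurement-based quantum computation. Models with these properties were known for spin $3/2$ and are impossible for spin $1/2$. The remaining case was left open by Chen, Chen, Duan, Ji and Zeng. We also show that spin $1/2$ suffices if frustration is allowed, and that no approximation is then needed. In both models, single-site measurements on $O(L^2)$ spins produce an exact cluster state of side proportional to $L$, except for a detectable failure of probability exponentially small in $L$.
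\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and statement of the results}

In this paper we determine the smallest spin for which the unique gapped ground state of a two-body frustration-free Hamiltonian can support universal quantum computation. Raussendorf and Briegel \cite{RB} showed that any quantum circuit can be simulated by measuring the qubits of a two-dimensional cluster state one at a time. One would like to obtain such a resource by cooling a spin system, but the cluster state is not the unique ground state of any two-body Hamiltonian \cite{Nielsen}. This led to the search for other states that are universal and that are the unique ground state of a two-body, nearest neighbor, gapped and frustration-free Hamiltonian. They are called \emph{ideal} resource states in \cite{KWZ}.

The first one was the tri-cluster state of Chen, Zeng, Gu, Yoshida and Chuang \cite{CZGYC}, which has spin $5/2$. Cai, Miyake, D\"ur and Briegel \cite{CMDB} lowered the spin to $3/2$. Further spin-$3/2$ resources followed, among them the AKLT state on the honeycomb lattice \cite{WAR,Miyake}, the models of Li, Browne, Kwek, Raussendorf and Wei \cite{LBKRW}, and the deformed AKLT states of Darmawan and Bartlett \cite{DB}. In the other direction, Chen, Chen, Duan, Ji and Zeng \cite{CCDJZ} proved that every two-body frustration-free Hamiltonian on qubits has a ground state that is a product of one- and two-qubit states. This excludes spin $1/2$, and they stated the case of spin $1$ as an open question. The question is repeated in \cite{KWZ}, and Wei's review \cite{Wei} lists it as open even without the requirements of a gap and of frustration-freeness. Spin-$1$ chains do serve as quantum wires \cite{GE,BM}, but a chain processes only a single logical qubit.

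What is missing at spin $1$ is a way to let wires branch. In a valence bond state a trivalent vertex carries three virtual qubits, and their symmetric subspace already has dimension four. The difficulty is to get by with three levels and still have two-body constraints with only one solution. We do so with a junction of two spins $1$ and four virtual qubits. Its constraints conserve two particle numbers, except for a single process that changes both by two. Their only solution is a superposition of two sectors, from which a measurement of the two spins extracts an exact GHZ state with probability close to one.

Let us now fix the terminology. All graphs are finite and simple. The graph state of $G=(V,E)$ is
\begin{equation*}
\ket{G}=2^{-|V|/2}\sum_{s\in\{0,1\}^V}(-1)^{\sum_{\{u,v\}\in E}s_us_v}\ket{s}\,,
\end{equation*}
and the cluster state of side $n$ is the graph state of the $n\times n$ square grid $Q_n$. A \emph{local protocol} is a sequence of single-site projective measurements in which each basis may depend on earlier outcomes. We call a sequence of states $\Psi_L$ of $O(L^2)$ spins a \emph{universal resource} if there is $c>0$ such that the following holds for all large $L$. A local protocol, with classical processing in time polynomial in $L$, reports success with probability at least $1-\mathrm{e}^{-cL}$. In case of success, the unmeasured spins are exactly in a cluster state of side at least $cL$, up to known single-site unitaries. For spin $1$, each qubit of the cluster state occupies two levels of one site. Together with \cite{RB}, this gives universal quantum computation. A small probability of failure is allowed here, as it is for the AKLT state in \cite{WAR,Miyake}.

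\begin{thm}[Spin 1]\label{thm:one}
There are sets $\Lambda_L\subset\bbZ^2$ of $O(L^2)$ sites and Hamiltonians $H_L$ on $\bigotimes_{x\in\Lambda_L}\bbC^3$ with the following properties.
\begin{enumerate}
\item $H_L$ is a sum of orthogonal projections acting on single sites and on nearest neighbor pairs. Outside a boundary layer of fixed width, these terms are those of one periodic interaction on $\bbZ^2$.
\item The kernel of $H_L$ is spanned by a single unit vector $\Psi_L$. In particular, $H_L$ is frustration-free.
\item The spectral gap of $H_L$ is bounded below by a constant $\gamma>0$ independent of $L$.
\item The states $\Psi_L$ are a universal resource.
\end{enumerate}
\end{thm}

By the theorem of \cite{CCDJZ}, the local dimension three cannot be lowered. This leaves the possibility of frustrated qubit models. Bartlett and Rudolph \cite{BR} gave a two-body qubit Hamiltonian whose ground state approximates an encoded cluster state, see also \cite{GB,VLDB}. There, the deviation from the cluster state acts as noise of constant rate, which is to be removed by a fault-tolerant computation. Our second result is that an exact resource exists for qubits too.

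\begin{thm}[Spin 1/2]\label{thm:half}
There are Hamiltonians $H'_L$ on $O(L^2)$ qubits, with uniformly bounded one- and two-body terms on the vertices and edges of a planar graph of maximal degree four, such that $H'_L$ has a unique ground state, the gap does not depend on $L$, and the ground states are a universal resource. The graph and the interaction are periodic away from the boundary.
\end{thm}

Several ingredients of the proofs are not new. The description of cluster states by valence bonds is due to Verstraete and Cirac \cite{VC}. The scheme of extracting GHZ states from independent units and fusing them along bonds is that of \cite{LBKRW}. A small deformation parameter that makes detectable defects rare was used in \cite{DB}, and the treatment of such defects by percolation follows \cite{Browne}. Our contributions are the two junctions, one for each theorem, and the two-body coupling of the spin-$1$ junction to chains that encode their edge spins isometrically.

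We define the spin-$1$ model for an arbitrary graph of maximal degree three in Section~\ref{sec:model}, and prove there that its ground state is unique and gapped. In Section~\ref{sec:power} we reduce the ground state to a cluster state and complete the proof of Theorem~\ref{thm:one}. The last section is devoted to the qubit models. No numerical computation enters the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Spin-1 junctions joined by valence bond chains}\label{sec:model}

Let $G=(V,E)$ be a graph of maximal degree at most three, with an arbitrary orientation of its edges, and let $\varepsilon>0$. All sites introduced below carry the Hilbert space $\bbC^3$.

Each vertex $v$ has two \emph{junction sites} $a_v$ and $b_v$, with orthonormal basis $\ket0,\ket1,\ket2$, and four \emph{legs}. Legs $1$ and $2$ belong to $a_v$, and legs $3$ and $4$ to $b_v$. The edges at $v$ are assigned to distinct legs among $1,2,3$. The other legs are called \emph{free}, and each of them is given one site with basis $\ket0,\ket1,\ket2$. The site of leg $4$, which is always free, is the \emph{output} of $v$.

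Each edge is given a \emph{wire}, that is, a chain of $\ell\in\{3,4\}$ sites numbered along the orientation. The length may depend on the edge. A wire site has an orthonormal basis $\ket{\alpha}$, $\alpha\in\{x,y,z\}$. To site $j$ we associate the weights $p_j=(p_{j,x},p_{j,y},p_{j,z})$ given by
\begin{equation}\label{weights}
p_1=(\tfrac12,\tfrac14,\tfrac14)\,,\qquad p_2=(\tfrac14,\tfrac12,\tfrac14)\,,\qquad p_3=(\tfrac14,\tfrac14,\tfrac12)\,,\qquad p_4=(\tfrac13,\tfrac13,\tfrac13)\,,
\end{equation}
and on that site we write $\bra{\tilde\alpha}=p_{j,\alpha}^{-1/2}\bra{\alpha}$.

We specify a two-body interaction by a list of linear functionals on $\bbC^3\otimes\bbC^3$. The interaction is the orthogonal projection whose kernel is the common kernel of the functionals. There are four kinds. Between $a_v$ and $b_v$, we take
\begin{equation}\label{central}
\bra{0,2}\,,\qquad\bra{2,0}\,,\qquad\bra{0,0}-\bra{2,2}\,.
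\end{equation}
Between a junction site (the first factor) and the site of one of its free legs, we take
\begin{equation}\label{leg}
\phi_0=\bra{0,1}-\varepsilon\bra{1,0}\,,\qquad\phi_1=\varepsilon\bra{1,1}-\bra{2,0}\,,
\end{equation}
together with $\bra{m,2}$ for $m=0,1,2$. Between consecutive sites of a wire, we take
\begin{equation}\label{wire}
\bra{\tilde\alpha,\tilde\beta}+\bra{\tilde\beta,\tilde\alpha}\,,\qquad\bra{\tilde\alpha,\tilde\alpha}-\bra{\tilde\beta,\tilde\beta}\qquad(\alpha\neq\beta)\,.
\end{equation}
For equal weights this is the AKLT interaction \cite{AKLT} in the Cartesian basis. Finally, each end of a wire is coupled to the junction site that owns the corresponding leg. For the first site of the wire, we take the single functional
\begin{equation}\label{end}
\kappa=\tfrac12\bra0\otimes\big(\bra{\tilde x}-\iu\bra{\tilde y}\big)-\varepsilon\bra1\otimes\bra{\tilde z}-\tfrac12\bra2\otimes\big(\bra{\tilde x}+\iu\bra{\tilde y}\big)\,,
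\end{equation}
and for the last site the same expression with $x$ and $z$ exchanged. The Hamiltonian $H_G$ is the sum of all these projections.

\begin{prop}[Uniqueness and gap]\label{prop:gap}
The kernel of $H_G$ is spanned by one unit vector $\Psi_G$. There is $\gamma>0$, depending only on $\varepsilon$, such that
\begin{equation*}
H_G\geq\gamma\big(\id-\ket{\Psi_G}\bra{\Psi_G}\big)\,.
\end{equation*}
\end{prop}

The picture behind the proposition is that a wire stores two virtual qubits, one at each end, and that each junction sees only the qubit at its own end. The virtual system is thus a product over the vertices. A measurement of the physical sites of a wire, however, acts jointly on its two qubits, and this is what will entangle distant vertices.

We first solve the junction with qubits in place of the wires. We then describe the ground states of a wire and show that (\ref{end}) imposes (\ref{leg}) on its virtual qubit. The proposition follows by comparison with a sum of commuting projections.

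\subsection{The junction}

Consider $\bbC^3\otimes\bbC^2\otimes\bbC^2$, which describes a junction site and two qubit legs. With $\omega=\ket{01}+\ket{10}$, define
\begin{gather*}
D_0=\ket0\ket{00}\,,\qquad D_1=\ket1\ket{00}+\varepsilon\ket0\,\omega\,,\qquad D_2=\ket1\,\omega+\varepsilon\ket0\ket{11}+\varepsilon\ket2\ket{00}\,,\\
D_3=\ket1\ket{11}+\varepsilon\ket2\,\omega\,,\qquad D_4=\ket2\ket{11}\,.
\end{gather*}

\begin{lemma}\label{lem:junction}
On $(\bbC^3\otimes\bbC^2\otimes\bbC^2)^{\otimes2}$, impose (\ref{leg}) between each of the four qubits and its junction site, and (\ref{central}) between the two junction sites. The common kernel is spanned by the unit vector
\begin{equation}\label{T}
T=\frac{D_1\otimes D_1+D_3\otimes D_3}{\sqrt2\,(1+2\varepsilon^2)}\,.
\end{equation}
\end{lemma}

\begin{proof}
For a vector of $\bbC^3\otimes\bbC^2\otimes\bbC^2$ with components $f(m,s_1,s_2)$, the conditions (\ref{leg}) read
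\begin{equation*}
f(0,1,s)=\varepsilon f(1,0,s)\,,\qquad f(2,0,s)=\varepsilon f(1,1,s)\qquad(s=0,1)\,,
\end{equation*}
and the same with the two qubits exchanged. They relate only configurations with the same value of $N=m+s_1+s_2$, and they connect all configurations with a given $N$. So there is at most one solution for each $N$, up to a factor, and $D_N$ is one. A vector in the common kernel therefore has the form $\sum_{M,N=0}^4c_{MN}\,D_M\otimes D_N$. Contracting the junction site with $\bra0$ or $\bra2$ gives
\begin{equation*}
\begin{array}{c|ccccc}
N&0&1&2&3&4\\\hline
\bra0D_N&\ket{00}&\varepsilon\omega&\varepsilon\ket{11}&0&0\\
\bra2D_N&0&0&\varepsilon\ket{00}&\varepsilon\omega&\ket{11}
\end{array}
\end{equation*}
and the nonzero entries of each row are linearly independent. Hence the functional $\bra{0,2}$ forces $c_{MN}=0$ for $M\leq2\leq N$, and $\bra{2,0}$ forces $c_{MN}=0$ for $N\leq2\leq M$. Only pairs with $M,N\leq1$ or $M,N\geq3$ remain. The last functional of (\ref{central}) then gives
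\begin{equation*}
\sum_{M,N\leq1}c_{MN}\,\bra0D_M\otimes\bra0D_N=\sum_{M,N\geq3}c_{MN}\,\bra2D_M\otimes\bra2D_N\,.
\end{equation*}
The left side is expanded in products of $\ket{00}$ and $\omega$, the right side in products of $\omega$ and $\ket{11}$. The only product they share is $\omega\otimes\omega$. Thus $c_{11}=c_{33}$ and all other coefficients vanish. Conversely, these coefficients satisfy all the conditions. The normalization follows from $D_1\perp D_3$ and $\Vert D_1\Vert^2=\Vert D_3\Vert^2=1+2\varepsilon^2$.
\end{proof}

\subsection{The wires and the gap estimate}

Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices and $\Theta=(\sigma_x+\sigma_z)/\sqrt2$ the Hadamard matrix. With $A_{j,\alpha}=\sqrt{p_{j,\alpha}}\,\sigma_\alpha$, define the matrix product map $\Gamma:\bbC^2\otimes\bbC^2\to(\bbC^3)^{\otimes\ell}$ by
\begin{equation}\label{Gamma}
\Gamma\ket{s,t}=\sqrt2\sum_{\alpha_1,\ldots,\alpha_\ell}\bra sA_{1,\alpha_1}\cdots A_{\ell,\alpha_\ell}\Theta\ket t\;\ket{\alpha_1,\ldots,\alpha_\ell}\,.
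\end{equation}
The qubits $s$ and $t$ are the virtual legs at the initial and the terminal vertex of the edge. The second part of the next lemma is the intersection property of the AKLT chain \cite{AKLT,FNW}. We derive it by reducing words with the quadratic relations of the matrices, as in \cite[Section~2.1]{BN}.

\begin{lemma}\label{lem:wire}
The map $\Gamma$ is an isometry. Its range is the common kernel of the interactions (\ref{wire}) of the wire.
\end{lemma}

\begin{proof}
The transfer operator $\mathbb E_j(B)=\sum_\alpha A_{j,\alpha}BA_{j,\alpha}^*$ satisfies $\mathbb E_j(\id)=\id$ and $\mathbb E_j(\sigma_\alpha)=(2p_{j,\alpha}-1)\sigma_\alpha$. By (\ref{weights}), each Pauli matrix is annihilated by one of $\mathbb E_1,\mathbb E_2,\mathbb E_3$. Hence $\mathbb E_1\circ\cdots\circ\mathbb E_\ell(B)=\frac12\Tr(B)\id$, and
\begin{equation*}
\bra{s',t'}\Gamma^*\Gamma\ket{s,t}=2\bra s\,\mathbb E_1\circ\cdots\circ\mathbb E_\ell\big(\Theta\ket t\bra{t'}\Theta\big)\ket{s'}=\delta_{ss'}\delta_{tt'}\,.
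\end{equation*}

For a vector $\psi$ of the wire, let $f(\alpha_1\cdots\alpha_\ell)=\bra{\tilde\alpha_1,\ldots,\tilde\alpha_\ell}\psi$. The conditions (\ref{wire}) say that $f$ changes sign when two distinct adjacent letters are exchanged, and is unchanged when an adjacent pair $\alpha\alpha$ is replaced by $\beta\beta$. They hold on $\Ran\Gamma$, since distinct Pauli matrices anticommute and $\sigma_\alpha^2=\id$. These two moves bring any word to the form $x^iy^kz^{\ell-i-k}$ with $i,k\in\{0,1\}$: sort the letters, replace pairs $xx$ and $yy$ by $zz$, and sort again. The common kernel therefore has dimension at most four, so it equals $\Ran\Gamma$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $\chi$ be a vector of a junction site, the two virtual qubits of an adjacent wire, and any further system. Then $(\id\otimes\Gamma\otimes\id)\chi$ is annihilated by the coupling between the junction site and the wire if and only if $\chi$ is annihilated by $\phi_0$ and $\phi_1$, acting on the junction site and the virtual qubit at that end.
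\end{lemma}

\begin{proof}
Consider the initial end. Applying $\bra{\tilde\alpha}$ to the first site in (\ref{Gamma}) replaces $A_{1,\alpha_1}$ by $\sigma_\alpha$. If the junction site is in the state $\ket m$, the functional $\kappa$ therefore replaces it by $C_m$, where
\begin{equation*}
C_0=\tfrac12(\sigma_x-\iu\sigma_y)=\ket1\bra0\,,\qquad C_1=-\varepsilon\sigma_z\,,\qquad C_2=-\tfrac12(\sigma_x+\iu\sigma_y)=-\ket0\bra1\,.
\end{equation*}
A comparison with (\ref{leg}) shows that $\bra sC_m\ket r=\phi_r\ket{m,s}$ for $r=0,1$. It follows that
\begin{equation*}
\kappa\big(\ket m\otimes\Gamma\ket{s,t}\big)=\sum_{r=0,1}\big(\phi_r\ket{m,s}\big)\,\Gamma'\ket{r,t}\,,
\end{equation*}
where $\Gamma'$ is defined as in (\ref{Gamma}) on the sites $2,\ldots,\ell$. The products of $\ell-1\geq2$ Pauli matrices span all $2\times2$ matrices, so $\Gamma'$ is injective. This proves the claim for the initial end.

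For the terminal end, let $\tau_\alpha=\Theta\sigma_\alpha^{\mathsf T}\Theta$, so that $(\tau_x,\tau_y,\tau_z)=(\sigma_z,\sigma_y,\sigma_x)$. By transposition,
\begin{equation*}
\bra s\sigma_{\alpha_1}\cdots\sigma_{\alpha_\ell}\Theta\ket t=\bra t\tau_{\alpha_\ell}\cdots\tau_{\alpha_1}\Theta\ket s\,,
\end{equation*}
and the same argument applies with $x$ and $z$ exchanged.
\end{proof}

Let $W$ be the tensor product of the maps $\Gamma$ for all wires, the inclusions $\bbC^2\to\bbC^3$ for all free legs, and the identity on all junction sites. It is an isometry from the virtual system, in which every leg is a qubit, to the physical one. We set
\begin{equation}\label{Psi}
\Psi_G=W\bigotimes_{v\in V}T_v\,.
\end{equation}
As for other isometric tensor network states \cite{SPC}, the local ground state projections will commute.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For $v\in V$, let $H_v$ be the sum of the interaction between $a_v$ and $b_v$, the four couplings at the legs of $v$, and one half of every interaction inside the wires at $v$. Then $H_G=\sum_vH_v$.

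Let $W_v$ be the part of $W$ that maps into the support of $H_v$. By Lemma~\ref{lem:wire} and the conditions $\bra{m,2}$ at the free legs, every vector of $\Ker H_v$ has the form $W_v\chi$. By Lemma~\ref{lem:end}, the remaining conditions on $\chi$ are exactly those of Lemma~\ref{lem:junction}. Hence the projection onto $\Ker H_v$ is
\begin{equation*}
\Pi_v=W_v\big(\ket{T_v}\bra{T_v}\otimes\id\big)W_v^*\,,
\end{equation*}
where $\id$ acts on the virtual qubits at the far ends of the wires. Up to a relabeling of sites, only finitely many matrices $H_v$ occur as $G$ and $v$ vary. If $\gamma$ is the least of their nonzero eigenvalues, then $H_v\geq\gamma(\id-\Pi_v)$.

For $u\neq v$, the supports of $\Pi_u$ and $\Pi_v$ are disjoint unless $u$ and $v$ are adjacent, in which case they share one wire. Expand $\ket{T_u}\bra{T_u}$ and $\ket{T_v}\bra{T_v}$ in product operators. On the shared wire, the resulting terms of one projection act as $\Gamma(A\otimes\id)\Gamma^*$ and those of the other as $\Gamma(\id\otimes B)\Gamma^*$. Since $\Gamma^*\Gamma=\id$, their product is $\Gamma(A\otimes B)\Gamma^*$ in either order. So the $\Pi_v$ commute, and the same computation gives $\prod_v\Pi_v=\ket{\Psi_G}\bra{\Psi_G}$. We conclude that $H_G\Psi_G=0$ and
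\begin{equation*}
H_G\geq\gamma\sum_v(\id-\Pi_v)\geq\gamma\Big(\id-\prod_v\Pi_v\Big)\,.\qedhere
\end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The computational power of the ground state}\label{sec:power}

We now show that measurements turn $\Psi_G$ into the graph state of $G$ with a few holes at known places. For $B\subset V$, let $R(B)$ be the set of vertices that are neither in $B$ nor adjacent to it. We say that a state \emph{yields $G$ with defect rate $q$} if there is a local protocol, with polynomial classical processing, such that:
\begin{enumerate}
\item the outcomes determine a set $B\subset V$ that contains each vertex independently, with probability at most $q$;
\item the unmeasured sites are left in the graph state of the subgraph induced on $R(B)$, up to known factors $\sigma_z$.
\end{enumerate}

\begin{prop}\label{prop:yield}
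The state $\Psi_G$ yields $G$ with defect rate $4\varepsilon^2$.
\end{prop}

We shall apply this to the following graph $G_L$. Each site $x$ of the grid $Q_L=\{1,\ldots,L\}^2$ is replaced by a path of three vertices $x^-,x^0,x^+$. Each edge $\{x,y\}$ of $Q_L$, with $y=x+e_1$ or $y=x+e_2$, is replaced by an \emph{edge vertex} adjacent to $x^+$ and $y^-$. Thus $G_L$ is a piece of the honeycomb lattice, with vertices $x^\pm$, in which every edge has been subdivided once. It is planar, has maximal degree three, and has at most $5L^2$ vertices.

\begin{prop}\label{prop:universal}
If states $\Psi_L$ of $O(L^2)$ spins yield $G_L$ with defect rate $q_0=2^{-31}$, then they are a universal resource.
\end{prop}

The value of $q_0$ comes from a crude counting argument. All that matters is that it does not depend on $L$, so that $\varepsilon$, and with it the gap, can be kept fixed.

\subsection{Reduction to a graph state}

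\begin{proof}[Proof of Proposition~\ref{prop:yield}]
Measure all junction sites in the basis $\ket0,\ket1,\ket2$, and let $B$ be the set of vertices where the outcome is not $(1,1)$. In (\ref{Psi}), the isometry $W$ acts trivially on these sites. The outcomes at different vertices are therefore independent, with the distribution they have in $T$. By (\ref{T}),
\begin{equation*}
\bra{1,1}_{ab}\,T=\frac1{1+2\varepsilon^2}\cdot\frac{\ket{0000}+\ket{1111}}{\sqrt2}\,.
\end{equation*}
So $v\in B$ with probability $1-(1+2\varepsilon^2)^{-2}\leq4\varepsilon^2$. At a vertex $v\notin B$, the four virtual legs carry a common value $s_v\in\{0,1\}$, with equal amplitudes for the two values.

Next, measure all wire sites in the basis $\ket x,\ket y,\ket z$. The product of the matrices in (\ref{Gamma}) becomes a nonzero multiple of $\sigma_z^\nu\sigma_x^\mu$, with known $\mu,\nu\in\{0,1\}$. The wire therefore contracts its two virtual qubits with a multiple of
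\begin{equation}\label{bond}
\sqrt2\,\bra s\sigma_z^\nu\sigma_x^\mu\Theta\ket t=(-1)^{st+\nu s+\mu t}\,.
\end{equation}

Write $R=R(B)$. At the vertices outside $R$, measure all free legs in the basis $\ket0,\ket1,\ket2$. This fixes $s_v$ for every $v\notin R\cup B$. At the vertices of $R$, measure the free legs other than the output in the basis $(\ket0\pm\ket1)/\sqrt2,\ket2$. Each of these measurements contributes a known factor $(\pm1)^{s_v}$.

Consider the resulting amplitude of the outputs of $R$ as a function of $(s_v)_{v\in R}$. An edge inside $R$ contributes (\ref{bond}). An edge leaving $R$ does not end in $B$, so it ends at a vertex whose value has been fixed, and it contributes a known factor $(\pm1)^{s_v}$. The sum over the remaining virtual legs, those of $B$, does not depend on $(s_v)_{v\in R}$. Up to normalization and known factors $\sigma_z$, this is the graph state of the subgraph induced on $R$.
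\end{proof}

\subsection{Reduction to a cluster state}

The purpose of the subdivision in $G_L$ is that edges can then be deleted or contracted by measurements. This is a special case of the rules for Pauli measurements on graph states \cite{HEB}.

\begin{lemma}\label{lem:minor}
Let $K'$ be obtained from a graph $K$ by subdividing every edge once, and let $M$ be a given minor of $K$. Single-qubit Pauli measurements transform $\ket{K'}$ into $\ket M$, up to known diagonal single-qubit unitaries, whatever their outcomes.
\end{lemma}

\begin{proof}
The minor is given by disjoint trees in $K$, one for each vertex of $M$, and by one edge of $K$ between the corresponding trees for each edge of $M$. A measurement of $\sigma_z$ deletes a vertex from a graph state, up to known factors $\sigma_z$. We use it to delete all vertices of $K$ outside the trees and the midpoints of all unused edges.

If the ends of a remaining edge have the values $s_u$ and $s_v$, its midpoint is in the state $\ket0+(-1)^{s_u+s_v}\ket1$, up to a known $\sigma_z$. For an edge of a tree, measure $\sigma_x$ at the midpoint. This fixes $s_u+s_v$ modulo $2$. For an edge between two trees, measure $\sigma_y$. This multiplies the amplitude by
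\begin{equation*}
1\mp\iu(-1)^{s_u+s_v}=(1\mp\iu)\,(\pm\iu)^{s_u+s_v}(-1)^{s_us_v}\,.
\end{equation*}
In each tree, all values now differ by known constants from the value at a chosen root. Measuring $\sigma_x$ at the other vertices adds only known signs that are linear in the values at the roots. The roots are left with one factor $(-1)^{s_rs_{r'}}$ for each edge of $M$, and with known single-qubit phases.
\end{proof}

We use two results on grid minors. By Robertson, Seymour and Thomas \cite{RST}, a planar graph that does not have $Q_n$ as a minor has treewidth at most $6n-5$. By Gu and Tamaki \cite{GT}, one can find in polynomial time a square grid minor of a planar graph whose side is within an absolute constant factor of the largest possible one.

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
\emph{Part i: Open sites.} For $x\in Q_L$, let $C_x$ consist of $x^-,x^0,x^+$ and the edge vertices adjacent to $x^+$. Let $N_x$ be $C_x$ together with its neighbors in $G_L$. The additional vertices are the edge vertices adjacent to $x^-$ and the vertices $(x+e_1)^-$ and $(x+e_2)^-$, as far as they exist. Hence $|N_x|\leq9$, and no vertex lies in more than three of the sets $N_x$. Call $x$ \emph{open} if $N_x\cap B=\emptyset$, and let $O$ be the subgraph of $Q_L$ induced on the open sites.

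If $x$ is open, then $C_x\subset R(B)$. Keep the vertices $x^-,x^0,x^+$ of the open sites and the edge vertices of the edges of $O$, and delete the rest of $R(B)$ by measuring $\sigma_z$. What is left is the subdivision of a graph that becomes $O$ when each edge $\{x^-,x^+\}$ is contracted. By Lemma~\ref{lem:minor}, we can obtain the graph state of any minor of $O$.

\emph{Part ii: Crossings.} A $*$-path is a self-avoiding path in $Q_L$ in which diagonal steps are allowed. Suppose that at least half of the $m$ sites of a $*$-path are not open. Then the union of their sets $N_x$, taken over the whole path, has at most $9m$ elements, of which at least $k=\lceil m/6\rceil$ are in $B$. This has probability at most
\begin{equation*}
\binom{9m}{k}q_0^k\leq(54\,\mathrm e\,q_0)^k\leq14^{-m}\,,
\end{equation*}
because $54\,\mathrm e\,q_0<14^{-6}$. At most $L\,7^{m-1}$ such paths start on a given side of $Q_L$, and those that reach the opposite side have $m\geq L$. Thus, except with probability
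\begin{equation*}
2L\sum_{m\geq L}7^{m-1}14^{-m}\leq L\,2^{-L}\,,
\end{equation*}
every $*$-path between opposite sides contains at least $r=\lceil L/2\rceil$ open sites. Assume that this is the case.

Let $S$ be a set of open sites that meets every left-right path of $O$. Together with the sites that are not open, $S$ blocks all left-right paths of $Q_L$. By planar duality this union contains a top-bottom $*$-path, so $|S|\geq r$. By Menger's theorem, $O$ contains $r$ disjoint left-right paths $P_1,\ldots,P_r$. In the same way it contains $r$ disjoint top-bottom paths $P'_1,\ldots,P'_r$.

\emph{Part iii: The grid minor.} Every $P_i$ meets every $P'_j$, so the sets $P_i\cup P'_j$ are connected and intersect pairwise. By the Helly property of subtrees of a tree, any tree decomposition of $O$ has a bag that meets all of them. A set of fewer than $r$ sites misses some $P_i$ and some $P'_j$. Hence $O$ has treewidth at least $r-1$, and by \cite{RST} it has $Q_n$ as a minor for $n=\lfloor L/12\rfloor$. For a suitable $c>0$ and large $L$, the algorithm of \cite{GT} then finds a grid minor of side at least $cL$. The protocol reports success when such a minor is found, and produces its graph state by Part~i.
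\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $G=G_L$ and $\varepsilon=2^{-17}$. By Propositions~\ref{prop:gap}, \ref{prop:yield} and~\ref{prop:universal}, the Hamiltonians $H_{G_L}$ have properties (2)--(4). It remains to place their sites on $\bbZ^2$.

We first realize $G_L$ as a subgraph of $\bbZ^2$. For $x=(i,j)$, put
\begin{equation*}
x^-=(4i+2j,2j)\,,\qquad x^0=x^-+e_1\,,\qquad x^+=x^-+2e_1\,,
\end{equation*}
and put the vertex of the edge $\{x,x+e_k\}$ at $x^++e_k$. The edges at a vertex $v$ then point in directions among $d,-d,d'$, where $(d,d')=(e_1,-e_2)$ for $v=x^-$, $(d,d')=(e_2,e_1)$ for $v=x^++e_2$, and $(d,d')=(e_1,e_2)$ otherwise.

Now place $a_v$ at $5v$ and $b_v$ at $5v+d'$. The sites attached to the legs $1,2,3,4$ are
\begin{equation*}
5v+d\,,\qquad5v-d\,,\qquad5v+2d'\,,\qquad5v+d'+d\,.
\end{equation*}
The wire of an edge $\{u,v\}$ consists of the lattice points strictly between $5u$ and $5v$ that are not junction sites. It has length four if the edge is horizontal and length three if it is vertical. The junction sites and free legs of $v$ lie in the $5\times5$ block centered at $5v$ and off the wires, so no site is used twice. All interactions are between nearest neighbors.

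Let $\Lambda_L$ be the union of the $5\times5$ blocks centered at $5(x^-+ke_1+k'e_2)$, for $x\in Q_L$, $0\leq k\leq3$ and $k'\in\{0,1\}$. It has $200L^2$ sites. We obtain $H_L$ from $H_{G_L}$ by adding $\id-\ket0\bra0$ on each unused site. This tensors the ground state with a product state and leaves a gap of at least $\min(\gamma,1)$. If all edges are oriented upward or to the right, the interaction is invariant away from the boundary under the translations by $(20,0)$ and $(10,10)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The spin-1/2 models}\label{sec:half}

We turn to qubits, and write $X,Z$ for $\sigma_x,\sigma_z$. The model of \cite{BR} consists of small transverse-field Ising ferromagnets, one for each vertex, conjugated by controlled-$Z$ gates along the edges \cite{GB}. We keep this structure. The ground state of such a ferromagnet is close to a GHZ state, but has a component with flipped spins. We add two qubits to each vertex, in such a way that measuring them either removes this component exactly or reports a defect.

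The junction has three legs $1,2,3$ and two further qubits $c$ and $f$. With $S=Z_1+Z_2+Z_3$ and $n=(\id-Z_f)/2$, let
\begin{equation}\label{K}
K(h,t)=\tfrac18S^2-SZ_c-4nX_c+(\sqrt{17}-2+t)\,n-h(X_1+X_2+X_3+X_f)\,.
\end{equation}
All terms act on at most two qubits. The constants are chosen so that, at $h=t=0$, aligned legs with $n=0$ have the same energy as misaligned legs with $n=1$. Let $g_\pm=(\ket{000}\pm\ket{111})/\sqrt2$.

\begin{lemma}\label{lem:qubit}
For every $q\in(0,1)$ there are $h>0$ and $|t|\leq1/2$ such that $K(h,t)$ has a unique ground state with the following property. A measurement of $c$, followed by a measurement of $f$, reports success with probability at least $1-q$. In case of success, the legs are exactly in the state $g_+$ or $g_-$, and the sign is known.
\end{lemma}

\begin{proof}
\emph{i. Symmetry.} For $h>0$, the matrix of $K(h,t)$ in the standard basis has nonpositive off-diagonal entries. It is irreducible, since the legs and $f$ can always be flipped, and $c$ can be flipped when $n=1$. By the Perron--Frobenius theorem, the ground state $\varphi(h,t)$ is unique and can be taken to be a positive unit vector. It depends continuously on $t$. It belongs to the subspace $\mathcal H_s$ of vectors that are invariant under permutations of the legs and under $X_1X_2X_3X_c$.

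Let $w=(\ket{100}+\ket{010}+\ket{001})/\sqrt3$, $\bar w=X_1X_2X_3w$ and $w_\pm=(w\pm\bar w)/\sqrt2$. Let $\ket\pm$ be the eigenvectors of $X$. The vector $\bra\pm_c\,\varphi$ is symmetric in the legs and has $X_1X_2X_3=\pm1$. Hence
\begin{equation}\label{steer}
\bra\pm_c\,\varphi=g_\pm\otimes\alpha_\pm+w_\pm\otimes\beta_\pm
\end{equation}
for some vectors $\alpha_\pm,\beta_\pm$ of the qubit $f$. Suppose that $\beta_\pm\neq0$, and let $\beta_\pm^\perp$ be a unit vector orthogonal to $\beta_\pm$. We measure $X_c$ and, on the outcome $\pm$, measure $f$ in a basis containing $\beta_\pm^\perp$. The outcome $\beta_\pm^\perp$ is declared a success. By (\ref{steer}) it leaves the legs in the state $g_\pm$, and the probability of success is
\begin{equation}\label{success}
\sum_\pm\big|\langle\beta_\pm^\perp,\alpha_\pm\rangle\big|^2\,.
\end{equation}

\emph{ii. Choice of the parameters.} The operator $K(0,t)$ commutes with $S$ and $n$. For given values of these, its eigenvalues are $\frac18S^2+(\sqrt{17}-2+t)n\pm\sqrt{S^2+16n}$. The upper ones are positive for $|t|\leq1/2$. With $\delta=\sqrt{17}-4\in(0,1/2)$, the lower ones are
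\begin{equation*}
\begin{array}{c|cccc}
(|S|,n)&(3,0)&(1,1)&(1,0)&(3,1)\\\hline
\text{eigenvalue}+\frac{15}8&0&t&1&t+\delta
\end{array}
\end{equation*}
For each $(|S|,n)$, the lower eigenvalue has exactly one eigenvector in $\mathcal H_s$. For the first two columns these are
\begin{equation*}
\xi_0=\tfrac1{\sqrt2}\big(\ket{000}\ket0_c+\ket{111}\ket1_c\big)\ket0_f\,,\qquad\xi_1=\tfrac1{\sqrt2}\big(w\otimes\zeta+\bar w\otimes X\zeta\big)\ket1_f\,,
\end{equation*}
where $\zeta$ is the positive normalized ground state of $-Z-4X$. They do not depend on $t$.

Since $\Vert K(h,t)-K(0,t)\Vert\leq4h$, the expectation of $K(0,t)$ in $\varphi(h,t)$ exceeds its lowest eigenvalue by at most $8h$. By the table, the weight of $\varphi(h,t)$ outside the span of $\xi_0$ and $\xi_1$ is at most $8h/\delta$ for all $|t|\leq1/2$. For the same reason, the weight $\langle\xi_1,\varphi\rangle^2$ is at most $8h/\delta$ at $t=1/2$ and at least $1-8h/\delta$ at $t=-1/2$. Put $\eta=q/2$. For small $h$, there is by continuity a value $t_h$ at which this weight equals $\eta$. The overlaps of $\varphi$ with $\xi_0$ and $\xi_1$ are positive, so
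\begin{equation*}
\lim_{h\to0}\varphi(h,t_h)=\sqrt{1-\eta}\;\xi_0+\sqrt\eta\;\xi_1\,.
\end{equation*}
In this limit, the vectors in (\ref{steer}) satisfy
\begin{equation*}
\alpha_\pm\to\sqrt{(1-\eta)/2}\;\ket0\,,\qquad\beta_\pm\to\sqrt\eta\,\langle\pm\vert\zeta\rangle\,\ket1\,.
\end{equation*}
Both numbers $\langle\pm\vert\zeta\rangle$ are nonzero, because $\zeta$ is not an eigenvector of $X$. Hence $\beta_\pm\neq0$ for small $h$, the vectors $\beta_\pm^\perp$ tend to $\ket0$ up to a phase, and (\ref{success}) tends to $1-\eta>1-q$. Any sufficiently small $h$, with $t=t_h$, has the required property.
\end{proof}

Note that the limit $h\to0$ is used only to bound the probability of success. That the state of the legs is exactly $g_\pm$ follows from symmetry at the fixed value $h>0$.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Fix $h$ and $t$ as in Lemma~\ref{lem:qubit} with $q=q_0$. Put a copy $K_v$ of (\ref{K}) at each vertex of $G_L$, and assign the edges at $v$ to distinct legs. Each edge then pairs two legs $i$ and $i'$. Let $U$ be the product of the controlled-$Z$ gates on these pairs, and
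\begin{equation*}
H'_L=U\Big(\sum_vK_v\Big)U^*\,.
\end{equation*}
The conjugation replaces the field $X_i$ on a paired leg by $X_iZ_{i'}$. It leaves all other terms unchanged, since they are diagonal on the paired legs. So $H'_L$ has only one- and two-body terms. Its interaction graph is obtained from $G_L$ by replacing each vertex by a triangle of legs, with $c$ inside the triangle and joined to its corners, and with $f$ attached to $c$. This graph is planar and has maximal degree four. With a periodic assignment of the legs, the graph and the interaction are periodic away from the boundary. The unique ground state is $U\bigotimes_v\varphi_v$, and the gap is that of $K(h,t)$.

Perform the measurements of Lemma~\ref{lem:qubit} at every vertex, and let $B$ be the set of vertices where they fail. They commute with $U$, so the failures are independent and have probability at most $q_0$. Measure $Z$ on all legs of the vertices outside $R(B)$. Up to known factors $Z$, the remaining state is a product of GHZ states, one for each vertex of $R(B)$, to which one controlled-$Z$ gate has been applied for each edge inside $R(B)$. Measuring $X$ on two legs of each such vertex leaves the graph state of the induced subgraph on the third legs, again up to known factors $Z$. The ground state thus yields $G_L$ with defect rate $q_0$, and Proposition~\ref{prop:universal} concludes the proof.
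\end{proof}

The models of this paper decide which spins are possible, but they are far from economical. The unit cells are large, and with our choice of $q_0$ we expect the gaps to be very small. Two questions remain open. The reduction of the tri-cluster state \cite{CZGYC} to a cluster state never fails, and we do not know whether this can be achieved with spin $1$. We also do not know whether the interaction in Theorem~\ref{thm:one} can be made invariant under all lattice translations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
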